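# Constrained NMSSM with a 125 GeV second Higgs boson: A sharp bound on the neutralino mass

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a prior-independent restriction on the scenarios of the Constrained NMSSM in which the observed Higgs boson is the second-lightest scalar $h_2$, or a degenerate pair $h_1,h_2$. We use the tree-level Higgs potential together with the leading top-stop correction, and make no expansion in the singlet coupling $\lambda$ or in mixing angles. For a stable electroweak vacuum, $\lambda\le0.7$ and $\tan\beta\ge4$, we prove that either the charged Higgs boson is lighter than 270 GeV or the lightest neutralino obeys $m_\chi\le2m_{h_2}<251$ GeV. The factor 2 is optimal. For $3/2\le\tan\beta<4$ the limit is 279 GeV. The proof does not use universality, so it covers the general $CP$-conserving $Z_3$-symmetric NMSSM. Both scenarios are thereby excluded for all heavier neutralinos, including the 1 TeV higgsino. A stronger limit follows if $h_1$ lies near 95 GeV.

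## 1 Introduction

The scalar found by ATLAS and CMS in 2012 has a mass of 125.2 GeV and couplings close to those of the Standard Model (SM) Higgs boson [1]. It need not be the lightest scalar. The Next-to-Minimal Supersymmetric Standard Model (NMSSM), in which a singlet field generates the $\mu$ term, has three $CP$-even states $h_{1,2,3}$ [2]. A singletlike state could lie below or next to the observed one.

Kowalska et al. [3] compared these possibilities in a Bayesian analysis of the Constrained NMSSM (CNMSSM). They identified the signal with $h_1$ (case 1), with $h_2$ (case 2), or with both (case 3), and found the last two allowed but disfavored. Their scan covered $m_0\le4$ TeV and $m_{1/2}\le2$ TeV.

Interest has since moved to heavier spectra. A fit of the Constrained MSSM (CMSSM) gave $m_\chi>328$ GeV at 95% C.L. for the lightest neutralino [4], and most of the surviving CMSSM has a higgsino of 1.0–1.1 TeV [5]. Case 2 has also been scanned with relaxed boundary conditions [6, 7], with neutralinos of up to 330 GeV reported alongside a 95 GeV scalar [7]. A finite scan cannot decide whether cases 2 and 3 reappear at larger masses.

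Several analytic results bear on this question. An approximate sum rule bounds the singlet scalar mass from above by the singlino mass [8, 9], whereas we need the opposite inequality. For a decoupled singlet, that inequality follows from the familiar stability condition $A_\kappa^2\ge9m_S^2$ [2, 10], and we do not claim this limit as new. At finite $\lambda$, however, mixing shifts the squared singlet mass by amounts that can reach $(125\ \text{GeV})^2$. In that regime vacuum stability has been studied along special field directions [11], numerically [12], and in the alignment limit [13]. Existing variational bounds on $m_\chi$ involve the gluino mass or apply to a model without the cubic singlet coupling [14].

Here we combine the energy comparison of Ref. [11] with the variational method of Ref. [14] and prove

$$
\min\left\{m_\chi^2-k\lambda^2v^2,\ \ m_{H^\pm}^2-M_W^2\right\}\le4m_{h_2}^2,\qquad
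k=\begin{cases}0,&\tan\beta\ge4,\\ 1,&3/2\le\tan\beta<4,\end{cases}
\tag{1}
$$

where $v=174$ GeV. To our knowledge this is the first such bound that holds for all perturbative $\lambda$, arbitrary mixing and arbitrary gaugino masses.

Section 2 fixes the model and our approximation. Section 3 converts the constraints into inequalities. In Sec. 4 we prove Eq. (1) and apply it to the three cases, and Sec. 5 concludes.

## 2 The NMSSM with and without GUT-scale universality

The neutral Higgs superpotential is $W=-\lambda SH_uH_d+\kappa S^3/3$. We take the scalar potential to be

$$
\begin{aligned}
V={}&\lambda^2|S|^2\left(|H_u|^2+|H_d|^2\right)+|\kappa S^2-\lambda H_uH_d|^2+\frac{M_Z^2}{4v^2}\left(|H_u|^2-|H_d|^2\right)^2\\
&+m_{H_u}^2|H_u|^2+m_{H_d}^2|H_d|^2+m_S^2|S|^2\\
&+\left(-\lambda A_\lambda SH_uH_d+\tfrac13\kappa A_\kappa S^3+\text{h.c.}\right)+U(|H_u|^2).
\end{aligned}
\tag{2}
$$

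All parameters are real. The electroweak vacuum is a local minimum at real, nonzero values $H_u=v_u=v\sin\beta$, $H_d=v_d=v\cos\beta$ and $S=s$.

The function $U$ represents the top-stop loops that raise the Higgs mass. It is arbitrary apart from the condition $U''(v_u^2)\ge0$, and it includes the usual $|H_u|^4$ correction [13]. We omit $\mu$-dependent squark loops, the remaining loop corrections, and the difference between pole and running masses. Our inequalities are exact for Eq. (2) and the tree-level neutralino matrix.

In the CNMSSM the gaugino masses, the trilinear terms and the nonsinglet scalar masses unify to $m_{1/2}$, $A_0$ and $m_0$ at the GUT scale [3]. These conditions enter only the applications in Secs. 4.3 and 4.5.

We use the abbreviations

$$
\mu=\lambda s,\quad \nu=\kappa s,\quad \ell=\lambda v,\quad \epsilon=\frac vs=\frac\ell\mu,\quad
n=\sin2\beta,\quad c=-\cos2\beta,\quad x=\cos^2\beta .
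$$

Thus $c=1-2x$ and $n^2=1-c^2=4x(1-x)$. We also define

$$
M_A^2=\frac{2\mu(A_\lambda+\nu)}{n},\qquad M^2=M_A^2-\ell^2=m_{H^\pm}^2-M_W^2 .
$$

Let $h$ and $H$ be the directions $(\sin\beta,\cos\beta)$ and $(-\cos\beta,\sin\beta)$ in the $(H_u,H_d)$ plane. In the basis $(h,H,S)$ the standard tree-level $CP$-even mass matrix [2] reads

$$
\begin{aligned}
\mathcal M^2_{hh}&=M_Z^2c^2+\ell^2n^2, &
\mathcal M^2_{hS}&=\epsilon\left(2\mu^2-\mu\nu n-\tfrac12M_A^2n^2\right),\\
\mathcal M^2_{hH}&=(\ell^2-M_Z^2)nc, &
\mathcal M^2_{HS}&=-\epsilon c\left(\mu\nu+\tfrac12M_A^2n\right),\\
\mathcal M^2_{HH}&=M^2+\ell^2c^2+M_Z^2n^2,\quad &
\mathcal M^2_{SS}&=4\nu^2+\nu A_\kappa+\epsilon^2\left(\tfrac14M_A^2n^2-\tfrac12\mu\nu n\right).
\end{aligned}
\tag{3}
$$

The function $U$ adds $2v_u^2U''\ge0$ to the $H_uH_u$ entry. We write $Q(z)$ for the quadratic form of the full matrix, whose eigenvalues are $m_{h_1}^2\le m_{h_2}^2\le m_{h_3}^2$.

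The $(\tilde H_u,\tilde H_d,\tilde S)$ block of the $5\times5$ neutralino matrix $\mathcal N$ is

$$
\begin{pmatrix}0&-\mu&-\ell\cos\beta\\-\mu&0&-\ell\sin\beta\\-\ell\cos\beta&-\ell\sin\beta&2\nu\end{pmatrix}.
\tag{4}
$$

If $\psi=(\psi_u,\psi_d,\psi_S)$ has no gaugino component, the gaugino part of $\mathcal N\psi$ has length $M_Z|\psi_u\sin\beta-\psi_d\cos\beta|$, whatever the gaugino masses.

## 3 Analytic treatment of the constraints

Table 1 lists our assumptions. They imply $\ell\le m_{h_2}$ and $M_Z\le m_{h_2}$.

| Quantity | Assumption | Motivation |
|---|---|---|
| $\Delta V\equiv V(v_u,v_d,s)-V(v_u,0,0)$ | $\le0$ | Necessary for absolute vacuum stability |
| $\lambda$ | $0<\lambda\le0.7$ | Perturbativity up to the GUT scale [2] |
| $\tan\beta$ | $\ge3/2$ | Perturbative top Yukawa coupling [11] |
| $m_{h_2}$ | $\ge122$ GeV | Holds in all three cases |

*Table 1: Assumptions behind Eq. (1).*

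### 3.1 Constraint from the vacuum energy

We hold $H_u$ fixed, so that $U$ drops out, and scale the other two fields together:

$$
V(v_u,tv_d,ts)-V(v_u,0,0)=s^2\left(b_2t^2+b_3t^3+b_4t^4\right).
$$

From Eq. (2),

$$
b_3=\tfrac23\nu A_\kappa-\epsilon^2\mu\nu n,\qquad
b_4=\nu^2+\epsilon^2\left(\mu^2x+\tfrac14M_Z^2x^2\right).
\tag{5}
$$

Stationarity at $t=1$ gives $2b_2+3b_3+4b_4=0$, and therefore

$$
\Delta V/s^2=-\tfrac12b_3-b_4 .
\tag{6}
$$

Eliminating $\nu A_\kappa$ from Eq. (3) then yields

$$
\mathcal M^2_{SS}+\frac{3\Delta V}{s^2}
=\nu^2+\epsilon^2\left(\tfrac14M_A^2n^2+\mu\nu n-3\mu^2x-\tfrac34M_Z^2x^2\right).
\tag{7}
$$

We will work with the form

$$
\widehat Q(z)=Q(z)+\frac{3\Delta V}{s^2}\,z_S^2 .
\tag{8}
$$

The condition $\Delta V\le0$ gives $Q\ge\widehat Q$.

### 3.2 Limits on the neutralino mass

Every vector $\psi$ satisfies $m_\chi|\psi|\le|\mathcal N\psi|$. The choice $\psi=(\cos\beta,\sin\beta,0)$ gives

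$$
m_\chi^2\le\mu^2+\ell^2 .
\tag{9}
$$

Next, for real $\theta$, define

$$
\psi=\big(\epsilon(2\theta\cos\beta-\sin\beta),\ \epsilon(2\theta\sin\beta-\cos\beta),\ 1\big),\qquad
f(\theta)=\nu+\epsilon^2\mu\left(\tfrac n2-\theta\right).
$$

The matrix (4) maps $\psi$ to $(-2\ell\theta\sin\beta,\,-2\ell\theta\cos\beta,\,2f(\theta))$. The gaugino part of $\mathcal N\psi$ has length $|\epsilon|M_Zc$. Since $|\psi|^2=1+\epsilon^2[c^2+(2\theta-n)^2]$, we obtain

$$
f(\theta)^2\ge\tfrac14m_\chi^2\left(1+\epsilon^2c^2\right)-\epsilon^2\left(\mu^2\theta^2+\tfrac14M_Z^2c^2\right)
\quad\text{for all }\theta .
\tag{10}
$$

### 3.3 Inequality for the Higgs bosons

The same function $f$ appears in the scalar sector. Take $z=(\epsilon p,\epsilon\xi,1)$ in the basis $(h,H,S)$, and set

$$
\theta=np+c\xi,\qquad
Y=\xi^2-n\theta+\frac{n^2}4=\left(\xi-\frac{nc}2\right)^2+n^2\left(\frac{n^2}4-p\right).
$$

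We use Eqs. (3) and (7) and drop the nonnegative contribution of $U$. This gives

$$
\begin{aligned}
\widehat Q(z)\ge\nu^2+\epsilon^2\Big\{&M_A^2Y+\mu\nu(n-2\theta)+\ell^2(\theta^2-\xi^2)+\mu^2(4p-3x)\\
&+M_Z^2\left[(cp-n\xi)^2-\tfrac34x^2\right]\Big\}.
\end{aligned}
$$

The identity $\theta^2-\xi^2=(n/2-\theta)^2-Y$ completes the square $f(\theta)^2$. After dropping $(cp-n\xi)^2$ we have

$$
\widehat Q(z)\ge f(\theta)^2+\epsilon^2\left\{M^2Y+\mu^2(4p-3x)-\tfrac34M_Z^2x^2\right\}.
\tag{11}
$$

## 4 Methodology and Results

To bound the second eigenvalue from below, we construct a plane on which $\widehat Q$ is large. Suppose that a mass $m$ satisfies

$$
m\ge\max\{M_Z,\ell\},\qquad M^2>4m^2,\qquad m_\chi^2>4m^2+k\ell^2,
\tag{12}
$$

with $k$ as in Eq. (1). Define

$$
r=\frac{m^2c^2}{M^2}\le\frac{c^2}4,\qquad p=\frac{n^2}4+r\le\frac14 ,
$$

and let $\Pi$ be the plane spanned by $(0,1,0)$ and $(\epsilon p,0,1)$. We will show that

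$$
\widehat Q(z)>m^2|z|^2\quad\text{for every nonzero }z\in\Pi .
\tag{13}
$$

For $z=(0,1,0)$ this follows from $\mathcal M^2_{HH}\ge M^2$. Every other direction in $\Pi$ has the form $z=(\epsilon p,\epsilon\xi,1)$, which we treat in four steps.

**1. Eliminating the heavy doublet.** Write $\xi=nc/2+\zeta$. Then

$$
\theta=\theta_0+c\zeta,\qquad \theta_0=\theta_*+nr,\qquad \theta_*=\tfrac14n(1+c^2),
$$

$$
M^2Y=M^2\zeta^2-m^2n^2c^2,\qquad 4p-3x=\alpha+4r,\qquad \alpha\equiv x(1-4x).
$$

The norm is $|z|^2=1+\epsilon^2(p^2+\xi^2)$, where $p^2\le1/16$ and $\xi^2\le2\zeta^2+n^2c^2/2$. Using $2m^2\le M^2/2$ and $M_Z\le m$ in Eq. (11), we find

$$
\widehat Q-m^2|z|^2\ge(f_0-\epsilon^2\mu c\zeta)^2+\tfrac12\epsilon^2M^2\zeta^2-m^2+\epsilon^2\left[\mu^2(\alpha+4r)-m^2w\right],
$$

where

$$
f_0=f(\theta_0),\qquad w=\tfrac32n^2c^2+\tfrac1{16}+\tfrac34x^2 .
$$

The minimum over $\zeta$ of the first two terms is $f_0^2/(1+\tau)$, with $\tau=2\ell^2c^2/M^2\le c^2/2$. Since $\tau m^2=2\epsilon^2\mu^2r$,

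$$
(1+\tau)\left(\widehat Q-m^2|z|^2\right)\ge f_0^2-m^2+\epsilon^2\left\{\mu^2\left[(1+\tau)\alpha+2r\right]-(1+\tau)m^2w\right\}.
\tag{14}
$$

Here we discarded the nonnegative term $4\tau r\epsilon^2\mu^2$. The last condition in Eq. (12) has not yet been used.

**2. Eliminating the singlino mass.** Equations (10) and (12) give

$$
f_0^2>m^2+\epsilon^2\left(\tfrac k4\mu^2+\tfrac34m^2c^2-\mu^2\theta_0^2\right).
$$

Because $\theta_*\le1/2$ and $r\le1/4$, we also have $\theta_0^2\le\theta_*^2+2r$. Equation (14) becomes

$$
(1+\tau)\left(\widehat Q-m^2|z|^2\right)>\epsilon^2\left(\mu^2P+m^2R\right),
\tag{15}
$$

with

$$
P=\tfrac k4+(1+\tau)\alpha-\theta_*^2,\qquad R=\tfrac34c^2-\left(1+\tfrac12c^2\right)w .
$$

It remains to show that $\mu^2P+m^2R\ge0$.

**3. The range $\tan\beta\ge4$.** Here $k=0$ and $x\le1/17$, so $\alpha>0$. With $\theta_*^2=x(1-x)(1-2x+2x^2)^2$ we get

$$
P\ge\alpha-\theta_*^2=x^2\left(1-12x+16x^2-12x^3+4x^4\right)\ge x^2(1-12x)>0 .
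$$

Moreover $c^2\ge(15/17)^2>3/4$, which gives $n^2c^2<3/16$ and

$$
w<\tfrac9{32}+\tfrac1{16}+\tfrac{3}{4\cdot17^2}<0.35 .
$$

Hence $R>\tfrac9{16}-\tfrac32(0.35)>0$.

**4. The range $3/2\le\tan\beta<4$.** Here $k=1$, so Eqs. (9) and (12) imply $\mu^2>4m^2$. With $y=c^2$,

$$
\theta_*^2=\tfrac1{16}(1-y)(1+y)^2\le\tfrac2{27}.
$$

Since $x\le4/13$, we have $\alpha\ge-12/169$. A negative $\alpha$ requires $x>1/4$, so that $c<1/2$ and $\tau<1/8$. For either sign of $\alpha$, therefore,

$$
P\ge\tfrac14-\tfrac98\cdot\tfrac{12}{169}-\tfrac2{27}>0.096 .
$$

Finally, $w<\tfrac32y(1-y)+0.134$ gives

$$
R>\tfrac34y^3+\tfrac34y^2-0.817y-0.134\ge-\tfrac13(0.817)^2-0.134>-0.36 .
$$

Thus $\mu^2P+m^2R>(0.384-0.36)\,m^2>0$. This completes the proof of Eq. (13).

### 4.1 Impact of the Higgs mass

If Eq. (1) were false, Eq. (12) would hold with $m=m_{h_2}$. The plane $\Pi$ and the plane spanned by the eigenvectors $h_1,h_2$ lie in a three-dimensional space, so they share a unit vector $z$. For this vector,

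$$
m^2<\widehat Q(z)\le Q(z)\le m_{h_2}^2 ,
\tag{16}
$$

which is a contradiction. **This proves Eq. (1).**

The factor 2 in $m_\chi\le2m_{h_2}$ cannot be lowered under the assumptions of Table 1. Let $\lambda\to0$ at fixed $\mu$ and $\nu>0$, with $A_\kappa=-3(1-\eta)\nu$ and $0<\eta<1$. Then

$$
\Delta V/s^2\to-\eta\nu^2<0,\qquad \mathcal M^2_{SS}\to(1+3\eta)\nu^2 .
$$

The singlet pseudoscalar has squared mass $9(1-\eta)\nu^2>0$, and the singlino has mass $2\nu$. Take the other neutralinos and the second doublet heavy, and choose $\nu$ and $U$ so that both light scalars have the observed mass. Then $m_\chi/m_{h_2}\to2/\sqrt{1+3\eta}$, which tends to 2 as $\eta\to0$.

The charged Higgs alternative in Eq. (1) is needed because $h_1$ and $h_2$ could both be doublets. From now on we assume $m_{H^\pm}>270$ GeV, which removes this alternative for $m_{h_2}\le128.2$ GeV. For comparison, CMS excludes additional Higgs bosons below 350 GeV in standard MSSM benchmarks [15].

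**Case 1.** Equation (1) gives a lower limit on the mass of the second scalar. For $\tan\beta\ge4$, a 1.1 TeV neutralino and $M\ge1.1$ TeV, it requires $m_{h_2}\ge550$ GeV.

**Cases 2 and 3.** Here $m_{h_2}$ is fixed by the signal, and Eq. (1) gives the first two rows of Table 2. These limits do not depend on $m_0$, $m_{1/2}$, $A_0$, the sign of $\mu$ or the relic density.

| Scenario | Central Higgs masses | Higgs masses raised by 3 GeV |
|---|---|---|
| Cases 2 and 3, $\tan\beta\ge4$ | 251 GeV | 257 GeV |
| Cases 2 and 3, $3/2\le\tan\beta<4$ | 279 GeV | 284 GeV |
| Case 2 with $m_{h_1}=95.4$ GeV, $C_V\ge0.96$, $\tan\beta\ge4$, $\lambda\le0.58$ | 203 GeV | 209 GeV |

*Table 2: Upper limits on $m_\chi$. The last row is derived in Sec. 4.2.*

### 4.2 Impact of the Higgs couplings

The bound tightens when $h_2$ is known to be SM-like. Let $C_V$ be its reduced coupling to vector bosons, which equals its $h$ component.

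Under Eq. (12), Eq. (9) gives $\mu^2>3\ell^2$, so $(\epsilon p)^2<1/48$. Every unit vector in $\Pi$ then has $|z_h|<1/7$, and consequently

$$
|z\cdot h_2|\le\tfrac17+\sqrt{1-C_V^2}.
$$

The vector in Eq. (16) satisfies $Q(z)=m_{h_1}^2+(m_{h_2}^2-m_{h_1}^2)(z\cdot h_2)^2$. Hence $Q(z)\le\bar m^2$, where

$$
\bar m^2=m_{h_1}^2+\left(m_{h_2}^2-m_{h_1}^2\right)\left(\tfrac17+\sqrt{1-C_V^2}\right)^2 .
\tag{17}
$$

Equation (1) therefore also holds with $m_{h_2}$ replaced by $\max\{\bar m,M_Z,\ell\}$. For $m_{h_1}=95.4$ GeV and $C_V\ge0.96$, the values used in Ref. [7], one has $\bar m\le101.4$ GeV.

### 4.3 Implications for dark matter

All entries of Table 2 lie below the CMSSM limit of 328 GeV [4]. None of the dark matter solutions allowed by that fit, nor the TeV higgsino of Ref. [5], can therefore be realized in cases 2 or 3 with a stable vacuum. Relaxing universality does not change this.

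The composition of the neutralino is restricted as well. The bino row of the eigenvalue equation gives

$$
\left(|M_1|-m_\chi\right)|N_{\tilde B}|\le M_Z\sin\theta_W\sqrt{N_{\tilde H_u}^2+N_{\tilde H_d}^2}.
$$

If the bino fraction is nonzero and at least as large as the higgsino fraction, then $|M_1|\le m_\chi+44$ GeV. For $\tan\beta\ge4$ this means $|M_1|\le295$ GeV.

With the usual approximate relation $M_1\simeq0.42\,m_{1/2}$, binolike dark matter in cases 2 and 3 of the CNMSSM is confined to $m_{1/2}\lesssim700$ GeV, for any $m_0$. A light singlino coannihilating with staus or higgsinos [3, 16] is not excluded by our argument, and neither is a light higgsino.

### 4.4 Relaxing the vacuum condition

Equation (13) holds for either sign of $\Delta V$. Suppose that $M\ge m_\chi$ and that Eq. (1) is violated. The common unit vector of Sec. 4.1 then satisfies $m^2<m_{h_2}^2+3\Delta Vz_S^2/s^2$. Letting $4m^2$ approach $m_\chi^2-k\ell^2$ from below, we obtain

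$$
\Delta V\ge\frac{s^2}{12}\left(m_\chi^2-k\ell^2-4m_{h_2}^2\right)>0 .
\tag{18}
$$

A heavier neutralino thus implies a false vacuum, with a calculable minimum energy excess. The same holds with $m_{h_2}$ replaced as in Sec. 4.2.

This applies to the bino solutions of Ref. [7], where vacuum depth is not among the listed constraints. They have $\lambda\le0.22$, $\tan\beta\ge3.8$ and a heavy second doublet, and they reach $m_\chi=330$ GeV. Allowing 3 GeV on both Higgs masses, Eq. (17) gives $\bar m\le104.4$ GeV. Within our approximation, all such points with $m_\chi>213$ GeV lie in a false vacuum.

A false vacuum can be long-lived [12], but the Universe must also reach it. For $\lambda\to0$ the singlet terms dominate $V$, and $\Delta V/s^2>0$ makes $S=0$ their absolute minimum. The leading thermal correction is a positive multiple of $T^2|S|^2$ and preserves this ordering. In that approximation, cooling from the symmetric phase never leads to the electroweak vacuum. We have not extended this thermal argument to finite $\lambda$.

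### 4.5 Mass spectrum and the best-fit points

We return to $\Delta V\le0$ and take $\tan\beta\ge4$. In cases 2 and 3 the singlet sector is then light even if the lightest neutralino is not a singlino.

Apply Eq. (14) with $m=m_{h_2}$ to the vector common to $\Pi$ and the $(h_1,h_2)$ plane. This vector has $z_S\neq0$, because $\mathcal M^2_{HH}>m_{h_2}^2$. The left-hand side of Eq. (14) is nonpositive, so $f_0^2\le m_{h_2}^2(1+0.525\epsilon^2)$. Since $|n/2-\theta_0|=n|n^2/4-r|<1/8$,

$$
|\kappa s|\le m_{h_2}\left(1+0.27\epsilon^2\right)+\tfrac18|\epsilon|\ell .
\tag{19}
$$

For the pseudoscalars, consider the curve $(v_u,\,v_de^{-i\phi},\,se^{i\phi})$. Along it, $V=\text{const}+s^2b_3\cos3\phi$. The $CP$-odd mass form on its tangent vector therefore equals $-\tfrac92s^2b_3$, which is at most $9s^2b_4$ by Eq. (6). The part of this vector orthogonal to the Goldstone boson has length at least $|s|$. Hence

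$$
m_{a_1}^2\le9b_4 .
\tag{20}
$$

For $\lambda\le0.1$ and $|\mu|\ge100$ GeV, Eqs. (19) and (20) give $|\kappa s|\le127$ GeV and $m_{a_1}\le381$ GeV. Reference [3] quoted $m_{a_1}<500$ GeV for its favored regions.

In the limit $\lambda\to0$ of the CNMSSM, $A_\kappa$ does not run and equals $A_0$. The conditions $-2b_4\le b_3<0$ then give $|A_0|\le3|\nu|\le376$ GeV. This accounts for the range $|A_0|<400$ GeV found in Ref. [3]. Positivity of the squared masses alone does not suffice, since it allows $A_\kappa\simeq-4\nu$ with arbitrarily large $\nu$.

The case 3 best-fit point of Ref. [3] has $\lambda=0.001$, $A_0=-356.7$ GeV and a singletlike $h_2$ at 126.2 GeV. Solving $4\nu^2+\nu A_0=m_{h_2}^2$ for $\nu>0$ gives a singlino mass $2\nu\simeq244$ GeV. This is within 4% of $2m_{h_2}$, so the bound is nearly saturated in the CNMSSM itself.

## 5 Summary and conclusions

We have shown that vacuum stability ties the lightest neutralino of the NMSSM to the second $CP$-even Higgs boson through Eq. (1). If that boson lies at 125.2 GeV and the charged Higgs boson is heavier than 270 GeV, then $m_\chi<251$ GeV for $\tan\beta\ge4$ and $m_\chi<279$ GeV for $\tan\beta\ge3/2$. The underlying inequality $m_\chi\le2m_{h_2}$ is optimal.

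Reference [3] found cases 2 and 3 disfavored within a finite prior range of the CNMSSM. Above these neutralino masses they are excluded for every prior and every set of real soft terms. In particular, with a stable vacuum and a heavy second doublet, TeV-scale neutralino dark matter requires case 1.

We have not performed a new global fit, and we do not exclude cases 2 and 3 when the neutralino is light. The numerical limits are subject to the loop corrections omitted in Sec. 2, which we have not bounded and which matter most when $\lambda$ and $|\mu|$ are both large. A metastable vacuum can evade Eq. (1), at the energy cost given in Eq. (18).
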